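\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\kbar}{\bar{k}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
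\newtheorem{construction}[theorem]{Construction}

\title[Weak weak approximation in degree one]{Secant lines and weak weak approximation for del Pezzo surfaces of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give the first del Pezzo surfaces of degree one and Picard rank one that are known to satisfy weak weak approximation. We show that the property holds for the double cover of a quadric cone branched along its intersection with a cubic symmetroid that is not a cone, as soon as the surface has one suitable rational point. An example over the rationals is $y^2=x^3+s^5t+16st^5$. Over any number field, every Galois action through the Weyl group of type $D_8$ occurs on such a surface.
\end{abstract}

\maketitle

\section{Introduction}

A del Pezzo surface $X$ of degree one over a number field $k$ has a rational point, the base point $O$ of its anticanonical pencil. The smooth members of this pencil are elliptic curves with origin $O$. We say that $X$ satisfies \emph{weak weak approximation} if $X(k)$ is dense in $\prod_{v\notin\Sigma}X(k_v)$ for some finite set of places $\Sigma$. The conjecture of Colliot-Th\'el\`ene and Sansuc on the Brauer--Manin obstruction predicts that this always holds, although one cannot always take $\Sigma$ to be empty \cite{VA08}. To our knowledge, the prediction has not been verified for a single such surface of Picard rank one. We study it for the surfaces
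\begin{equation}\label{eq:X}
X\colon\quad y^2=-\det\bigl(s^2A_0+stA_1+t^2A_2+xA_3\bigr)\quad\subset\ \PP(1,1,2,3),
\end{equation}
where $A_0,\dots,A_3$ are symmetric $3\times3$ matrices over $k$ and $\det A_3\ne0$. For a point $P=(s:t:x:y)$ other than $O$, let $C_P$ be the plane conic defined by the matrix in \eqref{eq:X}.

\begin{theorem}\label{thm:main}
Suppose that the surface \eqref{eq:X} is smooth and that $A_0,\dots,A_3$ are linearly independent. Suppose that there is a point $P\in X(k)$ on a smooth anticanonical curve such that either
\begin{enumerate}[(i)]
\item $2P\neq O$ and $C_P(k)\neq\emptyset$, or
\item $4P\neq O$ and $A_3$ is isotropic over $k$.
\end{enumerate}
Then $X$ satisfies weak weak approximation.
\end{theorem}

An equation of the form \eqref{eq:X} restricts the Galois action but not the geometry. It corresponds to a Galois stable sublattice of type $D_8$ in the $E_8$ lattice $K_X^\perp\subset\Pic X_{\kbar}$; see \cite{KV21,Kul21}. The matrices are automatically independent if the Bertini involution is the only involution of $X_{\kbar}$. Theorem~\ref{thm:main} does not address the other Galois actions, and it does not produce the point $P$. Its hypotheses can nevertheless be met for every action of this type.

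\begin{theorem}\label{thm:galois}
Let $\rho\colon\Gal(\kbar/k)\to W(D_8)$ be a continuous homomorphism. There is a del Pezzo surface $X$ of degree one over $k$ which satisfies weak weak approximation, and for which $K_X^\perp$ contains a lattice of type $D_8$ on which Galois acts by $\rho$.
\end{theorem}

The surface has Picard rank one exactly when $\rho$ has no nonzero fixed vector.

For del Pezzo surfaces with a rational point, weak weak approximation is due to Salberger and Skorobogatov in degree four \cite{SS91} and to Swinnerton-Dyer in degree three \cite{SD01}. Demeio, Streeter and Winter proved it in degree two, given a sufficiently general point \cite{DSW24}. In degree one, Demeio and Streeter proved it for general surfaces with a conic fibration \cite{DS23}, and these have Picard rank at least two. In Picard rank one, weaker properties are known for certain families: Zariski density \cite{SvL14,DW22}, the Hilbert property \cite{DSW25}, and, by recent work of Cheltsov, Loginov, Orlov and Prokhorov, density coming from unirationality \cite{CLOP26}.

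As in \cite{CLOP26}, we regard $X$ as the Jacobian of a genus one fibration on another rational surface $S$. The Abel--Jacobi map $S\dashrightarrow X$ only reaches a thin set of rational points, so we work instead with the threefold of secant lines to the fibres of $S$. This threefold is a conic bundle over the blow-up of $X$ at $O$. It also has a genus one fibration over a plane, and multiplication on that fibration sends the conics to new rational curves. The use of multiplication to move rational curves is familiar, for instance from \cite{KM17}. We then form chains of these curves and show that the endpoint map has split fibres, which is the strategy of \cite{DS23,DSW24}.

\begin{corollary}
The del Pezzo surface $X\colon y^2=x^3+s^5t+16st^5$ over $\Q$ has Picard rank one and satisfies weak weak approximation. In particular $X(\Q)$ is not thin, and $X(\Q)\to X(\F_p)$ is surjective for all but finitely many primes $p$.
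\end{corollary}

\begin{proof}
Example~\ref{ex:main} shows that $X$ has Picard rank one and is of the form \eqref{eq:X}, with independent matrices and $A_3$ isotropic. The anticanonical curve $y^2=x^3+17$ contains $P=(-2,3)$. Since $2P=(8,-23)$, we have $4P\ne O$, and Theorem~\ref{thm:main} applies. The last assertions follow from \cite[Theorem~3.5.7]{Ser08} and Hensel's lemma.
\end{proof}

\section{Background}

Fix an embedding $\kbar\subset\C$ and a smooth surface $X$ of the form \eqref{eq:X}. Let $\Xt$ be its blow-up at $O$, let $\sigma$ be the exceptional curve, and put $U:=\Xt\setminus\sigma=X\setminus\{O\}$. The coordinates $(s:t)$ define an elliptic fibration $\Xt\to T:=\PP^1$ with zero section $\sigma$ and irreducible fibres. We write $A(s,t):=s^2A_0+stA_1+t^2A_2$.

\subsection{A conic bundle with eight singular fibres}

Let $Q\subset\PP^2$ be the smooth conic $u^TA_3u=0$, and let $F$ be the restriction of $u^TA(s,t)u$ to $T\times Q$. Let $B$ be the curve $F=0$, and let $S$ be the double cover $w^2=F$ of $T\times Q$. The fibre of $S$ over $\tau\in T$ is the intersection of two quadrics
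\[
S_\tau=\{w^2=u^TA(\tau)u,\ \ u^TA_3u=0\}\subset\PP^3 .
\]
We denote the involution $w\mapsto-w$ by $\iota$.

Over a field where $Q$ has a point, a coordinate $z$ on $Q\cong\PP^1$ lets us write $F=\sum_{i=0}^4a_i(s,t)z^i$ with quadratic forms $a_i$. Polynomials in $z$ are regarded as binary forms, so roots at infinity are counted. Conversely, any such $F$ arises from $u=(1:z:z^2)$ and
\[
u^TA_3u=u_1^2-u_0u_2,\qquad u^TAu=a_0u_0^2+a_1u_0u_1+a_2u_1^2+a_3u_1u_2+a_4u_2^2 .
\]
In this case \eqref{eq:X} reads
\begin{equation}\label{eq:jac}
4y^2=x^3+a_2x^2+(a_1a_3-4a_0a_4)x+a_0a_3^2+a_1^2a_4-4a_0a_2a_4 .
\end{equation}
Over $\C$ we can always reach this form, by changing the coordinates $u$ and translating $x$.

Given $\tau\in T(\C)$, we will often choose an affine coordinate $t$ on $T$ for which $\tau=\infty$, and write
\begin{equation}\label{eq:abc}
F=a(z)t^2+2b(z)t+c(z),\qquad \Delta:=b^2-ac .
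\end{equation}
Then $S_\tau$ is the curve $w^2=a(z)$. The matrices $A_0,\dots,A_3$ are linearly independent if and only if the quartics $a,b,c$ are.

\begin{lemma}\label{lem:smooth}
The following hold over $\C$.
\begin{enumerate}[(a)]
\item Each matrix $A(\tau)+xA_3$ has rank at least two. No quartic $F(\tau,\cdot)$ is a square, so every $S_\tau$ is integral.
\item The curve $B$ is smooth and irreducible. In particular $\Delta$ has eight distinct roots, and $b$ does not vanish at a multiple root of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinant vanishes to order two at a matrix of rank at most one, so such a matrix would give a singular point of $X$. If $F(\tau,\cdot)$ is a square, then it is the restriction to $Q$ of the square of a linear form, and some $A(\tau)+xA_3$ has rank at most one. This proves (a).

If $B$ is singular at $(\tau,z)$, we may assume that $z=0$. Then $a_0$ vanishes twice at $\tau$ and $a_1$ vanishes at $\tau$, so \eqref{eq:jac} is singular at the point $x=y=0$ over $\tau$. Hence $B$ is smooth. It is ample, so it is connected and therefore irreducible. Thus $B\to Q$ is a finite double cover by a smooth curve, and its discriminant $\Delta$ is squarefree. Finally, a common root of $a,a',b$ would give a singular point of $B$ over $t=\infty$.
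\end{proof}

It follows that $S$ is smooth and that $S\to Q$ is a conic bundle with eight singular fibres $e_i+e_i'$. Their sixteen components are sections of $S\to T$. We also see that if $a,b,c$ are dependent, then the $a_i$ span a pencil without base points. They are then even in a suitable coordinate $t$, and $X_{\kbar}$ has an extra involution.

\subsection{Secants}

Let $Y$ be the relative Hilbert scheme of length two subschemes of the fibres of $S\to T$. Such a subscheme of $S_\tau$ spans a line. Since $S_\tau$ contains no line, this line lies on exactly one quadric of the pencil defining $S_\tau$. Conversely, a line on one of these quadrics meets $S_\tau$ in a scheme of length two. So $Y$ is the relative variety of lines of the family of quadrics
\[
w^2=u^T(A(\tau)+xA_3)u ,
\]
which is parametrized by a ruled surface over $T$. Here $x=\infty$ gives the cone over $Q$.

By Lemma~\ref{lem:smooth} these quadrics have rank at least three. The discriminant curve is smooth, and the discriminant double cover is $\Xt$. For such a family, the relative variety of lines is an \'etale $\PP^1$-bundle over the discriminant double cover \cite[Proposition~3.3]{HVV11}. We obtain a smooth conic bundle
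\[
\pi\colon Y\longrightarrow\Xt ,
\]
whose fibre $Y_P$ is one ruling of one quadric. The reflection $\iota$ exchanges the two rulings of a smooth quadric, so it covers the Bertini involution.

If $S_\tau$ is smooth, the conics $Y_P$ with $P\in\Xt_\tau$ are its complete linear systems of degree two. The origin corresponds to the class $H$ of the divisors $q+\iota q$. Thus $P\mapsto[Y_P]-H$ identifies the elliptic curve $\Xt_\tau$ with $\Jac(S_\tau)$.

\begin{lemma}\label{lem:conics}
Let $L/k$ be a field extension and let $P\in\Xt(L)$ lie on a smooth fibre.
\begin{enumerate}[(a)]
\item If $2P\ne O$ and $C_P(L)\neq\emptyset$, then $Y_P(L)\ne\emptyset$.
\item If $Q(L)\neq\emptyset$, then $Y_{2P}(L)\neq\emptyset$.
\item If $Y_P(L)\neq\emptyset$, then $Y_{3P}(L)\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the quadric is smooth and has an $L$-point, through which passes exactly one line of the ruling $Y_P$. For (b) and (c), use the obstruction homomorphism from the Galois invariant divisor classes on $S_\tau$ to $\Br L$. It sends a class of degree two to the class of the associated conic, which is killed by $2$. The conic associated with $H$ is $Q$. Now use
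\[
H+2P=2(H+P)-H,\qquad H+3P=3(H+P)-2H .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lattice}
The lattice $K_X^\perp$ contains a root system $\{\pm\varepsilon_i\pm\varepsilon_j\}$ of type $D_8$ such that Galois permutes the sixteen vectors $\varepsilon_i,-\varepsilon_i$ as it permutes the sections $e_i,e_i'$.
\end{lemma}

\begin{proof}
Let $f$ be the class of a fibre of $S\to T$. The fibres of $S$ and $\Xt$ are irreducible, so both $f^\perp/\Z f$ and $K_X^\perp$ are equivariantly isomorphic to the Mordell--Weil group of $\Xt_{\kbar}$ \cite{Shi90}. The resulting isomorphism is an isometry, since a section identifies $S_{\kbar}$ with $\Xt_{\kbar}$. The vectors $\varepsilon_i:=\frac12(e_i-e_i')$ are orthogonal and have square $-1$. Moreover $\varepsilon_i-\varepsilon_j=e_i-e_j$ and $\varepsilon_i+\varepsilon_j=e_i-e_j'$ are integral.
\end{proof}

\begin{example}\label{ex:main}
Let $k=\Q$ and $F=zs^2+(z^4+1)st+4z^3t^2$. Then \eqref{eq:jac} is
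\[
(2y)^2=x^3+s^5t+16st^5 .
\]
This surface is smooth because the sextic is squarefree, and $z,z^4+1,z^3$ are independent. The singular conics lie over the roots $\theta$ of $(z^4+1)^2-16z^4$, which satisfy $\theta^2=\pm2\pm\sqrt3$. Their components have field of definition $\Q(\sqrt\theta)$.

Since $2\pm\sqrt3=(1\pm\sqrt3)^2/2$, none of the numbers $\pm2\pm\sqrt3$ is a square in $\Q(\sqrt3)$. Hence $\Q(\theta)$ is quadratic over $\Q(\sqrt3)$, and the relative norm $-\theta^2$ of $\theta$ is not a square. So $\theta$ is not a square in $\Q(\theta)$, and each $e_i$ is conjugate to $e_i'$. By Lemma~\ref{lem:lattice}, the Picard rank of $X$ is one.
\end{example}

\subsection{Split fibres}

A scheme over a field is \emph{split} if it has a geometrically integral open subscheme. A morphism has \emph{split fibres} if its fibre over every scheme point is split. The following criterion is standard.

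\begin{lemma}\label{lem:criterion}
Let $V$ be a smooth $k$-rational variety, and let $g\colon V\to\Xt$ be a smooth morphism with split fibres. Then $X$ satisfies weak weak approximation.
\end{lemma}

\begin{proof}
By noetherian induction, $\Xt$ is a finite union of locally closed subschemes $Z_i$ such that some open subscheme of $g^{-1}(Z_i)$ has geometrically integral fibres over $Z_i$. Spread this out over a ring of $\Sigma$-integers. By the Lang--Weil estimates, $g$ is surjective on points over the residue field of $v$ for almost all $v$. As $g$ is smooth and $\Xt$ is proper, Hensel's lemma shows that $V(k_v)\to\Xt(k_v)$ is surjective for almost all $v$. So is $\Xt(k_v)\to X(k_v)$, and $V$ satisfies weak approximation.
\end{proof}

We will obtain split fibres by iterating a correspondence. The idea of following the Stein factorization along such an iteration appears in \cite{Kol00}.

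\begin{lemma}\label{lem:iterate}
Let $Z$ and $W$ be smooth geometrically irreducible $k$-varieties, with $Z_{\kbar}$ simply connected. Let $\pi,\psi\colon W\to Z$ be smooth surjective morphisms with geometrically irreducible generic fibres. For each scheme point $P\in Z$, suppose we are given a geometrically irreducible component $W_P$ of $\psi^{-1}(P)$. Let $\beta(P)\in Z$ be the image under $\pi$ of its generic point. Assume that
\begin{equation}\label{eq:escape}
\text{for every closed }N\subsetneq Z,\ \text{ we have }\beta^n(Z)\cap N=\emptyset\text{ for all large }n. \tag{$*$}
\end{equation}
Let $g_0\colon V_0\to Z$ be smooth, with $V_0$ geometrically irreducible, and define
\[
V_{n+1}:=V_n\times_{g_n,\pi}W,\qquad g_{n+1}:=\psi\circ\mathrm{pr}_2 .
\]
Then $g_n$ has split fibres for all large $n$.
\end{lemma}

\begin{proof}
By induction, $g_n$ is smooth and $V_n$ is geometrically irreducible. Over $\kbar$, let $Z_n\to Z$ be the normalization of $Z$ in the algebraic closure of $\kbar(Z)$ in $\kbar(V_n)$. The locus over which it is not \'etale is Galois stable, and we regard it as a closed subset $N_n\subsetneq Z$.

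The covers $\pi^*Z_n$ and $\psi^*Z_{n+1}$ of $W$ are normal and irreducible. The function field of $\pi^*Z_n$ is the algebraic closure of $\kbar(W)$ in $\kbar(V_{n+1})$, so it contains the function field of $\psi^*Z_{n+1}$. Therefore $\psi^{-1}(N_{n+1})\subset\pi^{-1}(N_n)$. This gives $\beta(N_{n+1})\subset N_n$, and so $\beta^n(N_n)\subset N_0$. By \eqref{eq:escape}, $N_n$ is empty for some $n$. Then $Z_n=Z$, and the fibres of $g_n$ are geometrically integral outside a closed set $N\subsetneq Z$.

Suppose that the fibre of $g_j$ over $\beta(P)$ is split. The fibre of $g_{j+1}$ over $P$ contains $V_j\times_ZW_P$ as an open subscheme. This is smooth over $W_P$ with split generic fibre, and hence is split. So the fibre of $g_{n+r}$ over $P$ is split whenever $\beta^r(P)\notin N$. Now apply \eqref{eq:escape} again.
\end{proof}

\section{Proof of the main result}

From now on $A_0,\dots,A_3$ are linearly independent.

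\subsection{Construction of a second fibration}

The projection $S\to Q$ induces a morphism $p\colon Y\to\Sym^2Q\cong\PP^2$. Write $F_i:=F(\cdot,z_i)$. If $z_1\ne z_2$, the fibre of $p$ over $z_1+z_2$ is
\[
\Gamma\colon\quad w_1^2=F_1(s,t),\qquad w_2^2=F_2(s,t)\qquad\subset\PP^3 .
\]
Let $\Omega\subset\Sym^2Q$ be the open set where $F_1F_2$ has four distinct roots, and put $Y^\circ:=p^{-1}(\Omega)$. Since $z_1=z_2$ on $\pi^{-1}(\sigma)$, we have $\pi(Y^\circ)\subset U$. For $M\subset U$, we write $Y^\circ_M:=\pi^{-1}(M)\cap Y^\circ$.

\begin{construction}
The morphism $Y^\circ\to\Omega$ is a smooth projective family of genus one curves. The pullback $h$ of $\mathcal O_T(1)$ has degree four on its fibres. For a point $\eta$ on a fibre $\Gamma$ and a prime $m\equiv1\pmod4$, define $\xi(\eta)\in\Jac(\Gamma)$ and $\varphi_m(\eta)\in\Gamma$ by
\[
\xi(\eta):=4\eta-h,\qquad \varphi_m(\eta)\sim m\eta-\tfrac{m-1}{4}h .
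\]
Then $\varphi_m\colon Y^\circ\to Y^\circ$ is a finite \'etale $k$-morphism of degree $m^2$, with $p\circ\varphi_m=p$ and $\xi\circ\varphi_m=m\xi$. As $m$ is odd, $\xi$ maps $\varphi_m^{-1}(\eta)$ bijectively onto the set of $m$-division points of $\xi(\eta)$.
\end{construction}

\begin{definition}
A point $P\in U(\C)$ is \emph{free} if $Y_P^\circ$ is nonempty and $\xi$ has infinite order at its generic point.
\end{definition}

\begin{proposition}\label{prop:moving}
Let $P\in U(\C)$.
\begin{enumerate}[(a)]
\item The curve $Y_P^\circ$ is nonempty.
\item As $\eta$ varies in $Y_P^\circ$, the pairs $(\Jac(\Gamma),\xi(\eta))$ fall into infinitely many isomorphism classes.
\item If $P$ lies on a smooth fibre and $2P\ne O$, then $P$ is free.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ lie over $\tau$, and use the notation \eqref{eq:abc}. The roots of $F(\cdot,z)$ are $\mu\pm r$, where
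\[
\mu=-b/a,\qquad r^2=\Delta/a^2,\qquad \mu^2-r^2=c/a .
\]
Write $\mu_i,r_i$ for the values at $z_i$. Let $\iota_i$ be the involution $w_i\mapsto-w_i$ of $\Gamma$. Its quotient is a conic, and $2(\eta+\iota_i\eta)\sim h$.

The pair $(\Jac(\Gamma),\xi(\eta))$ determines $(\Gamma,\eta,h)$, and hence leaves finitely many choices for $\iota_1,\iota_2$. These determine $T=\Gamma/\langle\iota_1,\iota_2\rangle$, together with $\tau$ and the roots of $F_1$ and $F_2$. To prove (b), it is therefore enough to find a projective invariant of this configuration which is nonconstant on $Y_P$.

Suppose first that the quadric belonging to $P$ is a cone with vertex on $S_\tau$. The vertex is then the singular point of $S_\tau$. So $z_2$ is constant, equal to the multiple root of $a$, while $z_1$ varies. By Lemma~\ref{lem:smooth}(b), the roots of $F_2$ are $\infty$ and a finite point, which we move to $0$. As $B$ is irreducible, a general $F_1$ has two distinct roots different from $0$ and $\infty$. The invariant $\mu_1^2/r_1^2=b^2/\Delta$ is nonconstant, since $b\ne0$ and $\Delta$ is not a square. This proves (a) and (b) in this case.

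Otherwise the ruling defines a morphism $S_\tau\to Y_P$ of degree two, and so an involution $q_1\mapsto q_2$ of the normalization of $S_\tau$. We view $z_i,\mu_i,r_i^2$ as elements of $\C(S_\tau)=\C(z_1,\sqrt{a(z_1)})$. We have $z_1\ne z_2$, because $P\notin\sigma$. Since $\Delta$ has eight simple roots, neither $\Delta$ nor $a\Delta$ is a square. Hence $r_1^2$ is not a square in $\C(S_\tau)$. We claim that there is no $\lambda\in\C$ with
\begin{equation}\label{eq:lambda}
\mu_1=\mu_2\quad\text{and}\quad r_2^2=\lambda r_1^2 .
\end{equation}

If \eqref{eq:lambda} holds with $\lambda=1$, then $(a:b:c)\colon\PP^1\to\PP^2$ is not birational onto its image. It is given by independent quartics without a common root, so it has degree two onto a conic. Thus $F$ is a quadratic form in two quadratic polynomials $\nu_0(z),\nu_1(z)$. The discriminant of this form vanishes at some point of $T$, and there $F$ is a square. This contradicts Lemma~\ref{lem:smooth}(a).

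If \eqref{eq:lambda} holds with $\lambda\ne1$, then
\[
(1-\lambda)\mu_1^2=\frac{c(z_2)}{a(z_2)}-\lambda\frac{c(z_1)}{a(z_1)} .
\]
Let $n>0$ be the largest order of a zero of $a$ on the normalization of $S_\tau$. The right side has poles of order at most $n$. On the other hand, $\mu_1$ has a pole of order $n$. Indeed, if $a$ has a multiple root, then the order $n$ is attained above it and $b$ does not vanish there. If $a$ is squarefree, then $n=2$ and $b$ does not vanish at every root of $a$, because $a$ and $b$ are independent. So the left side has a pole of order $2n$, and the claim follows.

By the claim, $F_1$ and $F_2$ do not share both roots. If they shared exactly one, it would lie in $\C(S_\tau)$, and $r_1^2$ would be a square. This proves (a). If the invariants $r_2^2/r_1^2$ and $(\mu_1-\mu_2)^2/r_1^2$ were both constant, the second would be zero, since $r_1^2$ is not a square. This gives \eqref{eq:lambda}, so (b) holds.

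For (c), choose a root of $a$ at which $b\ne0$, and let $q_1$ tend to the point of $S_\tau$ above it. The limit of $q_2$ does not lie above a root of $a$, since otherwise $2(q_1+q_2)\sim2H$ and $2P=O$. We may assume that $z_1$ and $z_2$ have finite limits. In the coordinate $s=1/t$, the curve $\Gamma$ is
\[
w_i^2=F_i=a(z_i)+2b(z_i)s+c(z_i)s^2\qquad(i=1,2),
\]
and $\eta$ has $s=0$. At $\eta$ we have $w_1\to0$, while $w_2$ and $\partial_sF_1$ have nonzero limits. Hence the integral of
\[
\omega:=\frac{ds}{w_1w_2}=\frac{2\,dw_1}{w_2\,\partial_sF_1}
\]
along the short path from $\iota_1\eta$ to $\eta$ is nonzero and tends to zero.

The periods of $\omega$ lie in the period lattice of $ds/\sqrt{F_1F_2}$. The Weierstrass invariants $g_2,g_3$ of this lattice are polynomials in the coefficients of $F_1F_2$, so they remain bounded. The nonzero periods therefore stay away from zero. It follows that no fixed positive integer kills $\eta-\iota_1\eta$ along $Y_P^\circ$. As $\xi(\eta)=2(\eta-\iota_1\eta)$, the point $P$ is free.
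\end{proof}

We measure the points and curves of $U$ by their images in $\Sym^2Q$.

\begin{lemma}\label{lem:degree}
Let $M\subset U_\C$ be a point or an irreducible closed curve. Then $Y_M^\circ$ is irreducible of dimension $\dim M+1$, and $p$ is generically finite on it.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:moving}(a). If $M$ is a point, then $p$ is nonconstant on $Y_M$, since the lines of a ruling cover $S_\tau$. Let $M$ be a curve, and let $\Gamma$ be any fibre of $Y^\circ\to\Omega$. Then $\pi(\Gamma)$ is a complete curve in $U$ which is stable under the Bertini involution. That involution acts by $-1$ on $K_X^\perp$, so $\pi(\Gamma)$ is numerically a positive multiple of $-K_X$. It therefore meets $M$. Hence the surface $Y_M^\circ$ maps onto $\Omega$.
\end{proof}

Let $\delta(M)$ be the degree of the cycle on $\PP^2$ obtained by pushing forward the closure of $Y_M^\circ$ by $p$. By Lemma~\ref{lem:degree} it is a positive integer. It takes the same value on all points, since the conics $Y_P$ are numerically equivalent.

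\subsection{Preimages of conics}

\begin{proposition}\label{prop:division}
The free points form a constructible subset of $U(\C)$. For every sufficiently large prime $m\equiv1\pmod 4$, the following hold for all $P\in U(\C)$.
\begin{enumerate}[(a)]
\item If $P$ is free, then $\varphi_m^{-1}(Y_P^\circ)$ is irreducible.
\item If $P$ is not free, then $\varphi_m^{-1}(Y_P^\circ)$ has two components, of degrees $1$ and $m^2-1$ over $Y_P^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first fix $P$, and allow the bound on $m$ to depend on it. Let $L:=\C(Y_P)$, let $E/L$ be the Jacobian of $\Gamma$ at the generic point, and regard $\xi$ as a point of $E(L)$. We must determine the Galois orbits on the $m$-division points of $\xi$.

Suppose that $j(E)$ is constant. Over a finite cover $C$ of $Y_P$, the curve $E$ becomes a constant curve $E_0$, and $\xi$ becomes a morphism $C\to E_0$. It is nonconstant by Proposition~\ref{prop:moving}(b), so $P$ is free. The image of $H_1(C,\Z)$ has finite index in $H_1(E_0,\Z)$. If $m$ is prime to this index, there is a single orbit.

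Suppose that $j(E)$ is nonconstant. Then $E(L)$ is finitely generated by the Lang--N\'eron theorem. The monodromy group has finite index in $\SL_2(\Z)$, so Galois acts on $E[m]$ through all of $\SL_2(\F_m)$ for large $m$. If $\xi$ has finite order prime to $m$, then one division point is rational and the others form one orbit. If $\xi$ has infinite order, then $\xi\notin mE(L)$ for large $m$. The Galois group $G\subset\F_m^2\rtimes\SL_2(\F_m)$ of the division points contains either all translations or only the trivial one. In the latter case the element above $-1$ is central in $G$. Its unique fixed point is then fixed by $G$, which is a contradiction. So $G$ is transitive.

It remains to make the bound uniform. A morphism of complex varieties is a locally trivial topological fibration over a dense Zariski open subset of its target \cite[Corollaire~5.1]{Ver76}. So $U_\C$ is a finite union of irreducible locally closed strata over which $Y^\circ\to U$ is locally trivial. Each $\varphi_m$ is a finite covering of $Y^\circ$. Thus, for every $m$, the degrees of the connected components of the smooth curve $\varphi_m^{-1}(Y_P^\circ)$ are constant on each stratum. Comparing two points of a stratum for large $m$ shows that freeness is constant on it. It now suffices to take $m$ large enough for one point of each stratum.
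\end{proof}

We record a consequence. Let $M\subset U_\C$ be irreducible and closed. Then
\begin{equation}\label{eq:free}
\text{if $\xi$ has infinite order at the generic point of $Y_M^\circ$, a general point of $M$ is free.}
\end{equation}
Otherwise, by constructibility, $\xi$ would be torsion at every complex point of a dense open subset of $Y_M^\circ$. That subset would be a countable union of proper closed subsets, which is impossible.

\subsection{The exceptional curve}

To approximate local points which reduce to $O$, we extend $\varphi_m$ across the divisor
\[
D:=\pi^{-1}(\sigma)=T\times Q,
\]
which parametrizes the divisors $q+\iota q$. Let $D^\circ\subset D$ consist of the $(\tau,z)$ such that $F(\tau,z)\ne0$, $\Delta(z)\ne0$, and the forms $F(\cdot,z)$ and $\partial_zF(\cdot,z)$ have no common root. The last condition says that $B\to T$ is unramified at both points above $z$, so it excludes finitely many $z$. Thus $D^\circ$ is open in $D$, is defined over $k$, and meets every fibre of $D\to\sigma$. Put $Y^+:=Y^\circ\cup D^\circ$.

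\begin{proposition}\label{prop:boundary}
The set $Y^+$ is open in $Y$, and $\varphi_m$ extends to an \'etale morphism $Y^+\to Y^+$ preserving $D^\circ$. If $m$ is sufficiently large, then for every $P\in\sigma(\C)$ the curve $\varphi_m^{-1}(Y_P\cap D^\circ)$ is irreducible and dominates $\sigma$ under $\pi$.
\end{proposition}

\begin{proof}
We work analytically. Near $D^\circ$ the two points of the divisor are distinct, so we may order them. Let $z_1,z_2$ be close to a value $z$ occurring in $D^\circ$. The forms $F_1$ and $(F_2-F_1)/(z_2-z_1)$ span a pencil without base points, also when $z_1=z_2$. This shows that $Y^+$ is open.

Diagonalize the pencil and rescale. We get a coordinate $v$ on $T$, depending holomorphically on $(z_1,z_2)$, in which
\[
\Gamma\colon\quad w_1^2=1-v^2,\qquad w_2^2=1-\kappa v^2 .
\]
Here $\kappa=1$ exactly when $z_1=z_2$. We choose the sign of $w_2$ so that $D$ is then the component $w_1=w_2$.

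The Jacobi elliptic functions with parameter $\kappa$ give a parametrization
\[
(v,w_1,w_2)=(\sn\zeta,\cn\zeta,\dn\zeta),\qquad\zeta\in\C .
\]
It is the flow of a holomorphic vector field along the compact fibres, so it is holomorphic in $(\zeta,z_1,z_2)$. For $\kappa=1$ it becomes $(\tanh\zeta,\sech\zeta,\sech\zeta)$. This covers the component $w_1=w_2$ minus the two nodes $v=\pm1$, and the parametrization is a local isomorphism there. For $\kappa\ne1$, the four points with $v=0$ are the $2$-torsion points for the origin $\zeta=0$. So $h$ is four times the origin, and $\varphi_m$ is $\zeta\mapsto m\zeta$. Thus $\varphi_m$ extends as a local isomorphism along $D^\circ$, and is therefore regular and \'etale there.

On $D^\circ$ the map fixes $z$. It acts on $T$ by $\chi\mapsto\chi^m$, where $\chi:=e^{2\zeta}=(1+v)/(1-v)$. In the coordinate $\chi$, the form $F(\cdot,z)$ is a multiple of $\chi$, and the pencil $\langle F,\partial_zF\rangle$ is $\langle\chi,\chi^2+1\rangle$.

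Let $P$ lie over $\tau=\infty$, and let $t_\pm(z)$ be the roots of $F(\cdot,z)$. Then $\chi=\lambda(t-t_+)/(t-t_-)$, where $\lambda=\chi(\tau)$ is an algebraic function of $z$. Modulo $F$, the form $\partial_zF$ is proportional to
\[
t_+'(t-t_-)^2-t_-'(t-t_+)^2 ,
\]
and so $\lambda^2=-t_-'/t_+'$.

Suppose that $\lambda$ is constant. The functions $t_\pm$ are nonconstant and conjugate over $\C(z)$, since $B$ is irreducible. Conjugation inverts $t_-'/t_+'$, so $t_-'=\pm t_+'$. Hence either $\Delta/a^2$ or $b/a$ is constant, and both are impossible. So $\lambda$ is a nonconstant element of the function field $\C(B)(\lambda)$. Its degree is bounded independently of $\tau$, because $t_\pm$ have degree four on $B$.

If the prime $m$ exceeds this bound, then $\lambda$ is not an $m$th power in that field, and the equation $\chi^m=\lambda$ is irreducible. This equation defines $\varphi_m^{-1}(Y_P\cap D^\circ)$. The curve is therefore irreducible of degree $m>1$ over $Q$, so it is not contained in a fibre of $T\times Q\to T$.
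\end{proof}

\subsection{Proof of the main theorem}

Fix a prime $m$ for which Propositions~\ref{prop:division} and~\ref{prop:boundary} hold, and put
\[
\psi:=\pi\circ\varphi_m\colon Y^+\longrightarrow\Xt .
\]
Both $\pi$ and $\psi$ are smooth, and both map $Y^\circ$ onto $U$ and $D^\circ$ onto $\sigma$.

\begin{lemma}\label{lem:hypotheses}
The hypotheses of Lemma~\ref{lem:iterate} on $\pi$ and $\psi$ hold for $(Z,W)=(U,Y^\circ)$ and for $(Z,W)=(\sigma,D^\circ)$.
\end{lemma}

\begin{proof}
Geometrically, $\sigma$ is a projective line and $U$ is a smooth rational surface with one point removed, so both are simply connected. The residue field of a scheme point embeds in $\C$ over $k$. Thus the two propositions describe all geometric fibres of $\psi$.

For $\sigma$, let $W_P$ be the whole fibre. By Proposition~\ref{prop:boundary}, $\beta(P)$ is always the generic point, so \eqref{eq:escape} holds.

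For $U$, note that $\xi$ is nonconstant on each $\Gamma$. By \eqref{eq:free}, a general point of $U$ is free, so the generic fibre of $\psi$ is geometrically irreducible. Let $W_P$ be the geometric component of $\psi^{-1}(P)$ of degree at least $m^2-1$ over $Y_P^\circ$. It is unique, so it is defined over the residue field of $P$.

We may check \eqref{eq:escape} over $\kbar$. Let $M$ and $M'$ be the closures of $P$ and $\beta(P)$ in $U$. The closure of $W_P$ in $Y^\circ$ has dimension $\dim M+1$ and lies in $Y_{M'}^\circ$. So $\dim M'\ge\dim M$. If $\dim M'=\dim M\le1$, that closure equals $Y_{M'}^\circ$, and $p\circ\varphi_m=p$ gives
\[
\delta(M')\ge(m^2-1)\,\delta(M) .
\]
This cannot happen when $M$ is a point. Hence, for $n\geq1$, the point $\beta^n(P)$ is the generic point either of $U$ or of a curve with $\delta\ge(m^2-1)^{n-1}$. A proper closed subset of $U$ contains only finitely many curves, so \eqref{eq:escape} follows.
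\end{proof}

Call $g\colon V\to\Xt$ a \emph{parametrization} if $V$ is a smooth $k$-rational variety and the conic bundle $V\times_{\Xt}Y\to V$ has a rational section. Its \emph{successor} is
\[
V':=V\times_{g,\pi}Y^+,\qquad g':=\psi\circ\mathrm{pr}_2 .
\]
Since $Y^+$ meets every fibre of $\pi$, the variety $V'$ is a dense open subset of that conic bundle. It is therefore smooth and $k$-rational. The morphism $\varphi_m\circ\mathrm{pr}_2$ lifts $g'$ to $Y$, so $g'$ is again a parametrization. If $g$ is smooth, then so is $g'$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_0:=P$ in case (i) and $P_0:=2P$ in case (ii). By Lemma~\ref{lem:conics}, the inclusion of $P_0$ is a parametrization. By Proposition~\ref{prop:moving}(c), $P_0$ is free.

We first show that one of its iterated successors is dominant. Let $M_n$ be the closure in $U$ of the image of the $n$th successor. Then $M_{n+1}$ is the closure of $\psi(Y_{M_n}^\circ)$. Since $\xi\circ\varphi_m=m\xi$, induction shows that $\xi$ has infinite order at the generic point of every $Y_{M_n}^\circ$. By \eqref{eq:free} and Proposition~\ref{prop:division}, the fibre of $\psi$ over a general point of $M_{n+1}$ is irreducible. As $\psi$ is smooth, $\psi^{-1}(M_{n+1})$ is irreducible of dimension $\dim M_{n+1}+1$.

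This variety contains $Y_{M_n}^\circ$, so $\dim M_{n+1}\ge\dim M_n$. If $\dim M_{n+1}=\dim M_n\le1$, it equals $Y_{M_n}^\circ$, and
\[
\delta(M_n)=m^2\,\delta(M_{n+1}) .
\]
As $\delta$ is a positive integer, this cannot continue indefinitely. Hence $M_n=U$ for some $n$.

After shrinking the source, we have a smooth parametrization with image in $U$. By Lemmas~\ref{lem:iterate} and~\ref{lem:hypotheses}, an iterated successor $g\colon V\to U$ is smooth with split fibres.

Next we reach $\sigma$, using multiplication by $3$. The smooth locus $\Xt^{\mathrm{sm}}$ of $\Xt\to T$ is a group scheme, on which $[3]$ is \'etale. We claim that $[3]^{-1}(\sigma)\setminus\sigma$ has a geometrically irreducible component $R$ defined over $k$. The fibration has a singular fibre, necessarily of type $\mathrm{I}_1$ or $\mathrm{II}$. So its geometric monodromy group in $\SL_2(\F_3)$ has order divisible by $3$, and this order is $3$, $6$ or $24$. Order $3$ would give a nonzero torsion section, but the geometric Mordell--Weil group $K_X^\perp$ is torsion-free. In the other two cases, the orbits on the nonzero vectors have sizes $(2,6)$ and $(8)$ respectively. The largest orbit gives $R$.

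Let $V_0:=g^{-1}(\Xt^{\mathrm{sm}})$ and $g_0:=[3]\circ g$. This is a smooth parametrization, by Lemma~\ref{lem:conics}(c) applied to $L=k(V)$. The fibre of $g$ over the generic point of $R$ is split. So $g_0^{-1}(\sigma)$ contains a geometrically irreducible open subscheme $V_\sigma$, which is smooth over $\sigma$.

Let $g_n\colon V_n\to\Xt$ be the iterated successors of $g_0$. Over $U$, they are the morphisms that Lemma~\ref{lem:iterate} constructs from $g_0^{-1}(U)$ and $Y^\circ$. Over $\sigma$, the schemes $g_n^{-1}(\sigma)$ contain as open subschemes those that it constructs from $V_\sigma$ and $D^\circ$. By Lemma~\ref{lem:hypotheses}, the smooth morphism $g_n$ has split fibres over all of $\Xt$ for large $n$. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\subsection{Prescribed Galois actions}

We use Kulkarni's construction of surfaces with a given action of type $D_8$ \cite{Kul21}, and check that the hypotheses of Theorem~\ref{thm:main} can be imposed.

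\begin{proof}[Proof of Theorem~\ref{thm:galois}]
The action of $\rho$ on the sixteen vectors $\pm\varepsilon_i$ is the action on $\Hom_k(K[\sqrt\gamma],\kbar)$, for some \'etale algebra $K$ of degree $8$ and some $\gamma\in K^\times$. Elements of $W(D_8)$ change an even number of signs, so $N_{K/k}(\gamma)=n_0^2$ with $n_0\in k$.

For $\nu\in K^\times$, let $f$ be the characteristic polynomial of $\gamma\nu^2$, and put $n:=n_0N_{K/k}(\nu)$. Since $f(0)=n^2$, there is a unique way to write
\[
f=b^2-zc,\qquad b=z^4+b_3z^3+b_2z^2+n,\qquad\deg c\le4 .
\]
Over $\kbar$, the map $\nu\mapsto f$ dominates the space of monic polynomials of degree $8$. Hence the pairs $(b,c)$ obtained from $K^\times$ are Zariski dense in the eight-dimensional affine space of all pairs of this shape.

Put $F:=zs^2+2b(z)st+c(z)t^2$, and define $X$ by \eqref{eq:jac}. Smoothness of $X$ and independence of $z,b,c$ are open conditions on $(b,c)$. They hold for $(b,c)=(z^4+1,16z^3)$, which is Example~\ref{ex:main} with $t$ replaced by $2t$. So we may choose $\nu$ such that both hold.

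The discriminant of $F$ is $f$, which is then squarefree by Lemma~\ref{lem:smooth}. Thus $\gamma\nu^2$ generates $K$. The components of the singular conic above a root $\theta$ of $f$ are
\[
w=\pm\sqrt\theta\,\bigl(s+\theta^{-1}b(\theta)t\bigr) .
\]
They form the Galois set $\Hom_k(K[\sqrt\gamma],\kbar)$, and Lemma~\ref{lem:lattice} gives the required lattice.

Finally, whenever $z$ is a square in $k$, the conic $w^2=F(\cdot,z)$ has a rational point with $t=0$. So $S(k)$ is Zariski dense. The map $q\mapsto2q-H$ from $S$ to $\Xt$ is dominant, and hence $X(k)$ is Zariski dense as well. As $A_3$ is isotropic, condition (ii) of Theorem~\ref{thm:main} holds for a general $P\in X(k)$.
\end{proof}

\begin{thebibliography}{CLOP26}

\bibitem[CLOP26]{CLOP26}
I.~Cheltsov, K.~Loginov, D.~Orlov, and Yu.~Prokhorov, \emph{Unirational del Pezzo surfaces of degree one} (2026), arXiv:2608.15435.

\bibitem[DS23]{DS23}
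J.~Demeio and S.~Streeter, \emph{Weak approximation for del Pezzo surfaces of low degree}, Int. Math. Res. Not. (2023), arXiv:2111.11409.

\bibitem[DSW24]{DSW24}
J.~Demeio, S.~Streeter, and R.~Winter, \emph{Weak weak approximation and the Hilbert property for degree 2 del Pezzo surfaces}, Proc. Lond. Math. Soc. \textbf{128} (2024), arXiv:2303.09299.

\bibitem[DSW25]{DSW25}
J.~Demeio, S.~Streeter, and R.~Winter, \emph{Hilbert property for low-genus families and degree-one del Pezzo surfaces} (2025), arXiv:2510.13967.

\bibitem[DW22]{DW22}
J.~Desjardins and R.~Winter, \emph{Density of rational points on a family of del Pezzo surfaces of degree one}, Adv. Math. \textbf{405} (2022).

\bibitem[HVV11]{HVV11}
B.~Hassett, A.~V\'arilly-Alvarado, and P.~Varilly, \emph{Transcendental obstructions to weak approximation on general K3 surfaces}, Adv. Math. \textbf{228} (2011), 1377--1404.

\bibitem[Kol00]{Kol00}
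J.~Koll\'ar, \emph{Fundamental groups of rationally connected varieties}, Michigan Math. J. \textbf{48} (2000), 359--368.

\bibitem[KM17]{KM17}
J.~Koll\'ar and M.~Mella, \emph{Quadratic families of elliptic curves and unirationality of degree 1 conic bundles}, Amer. J. Math. \textbf{139} (2017), 915--936.

\bibitem[Kul21]{Kul21}
A.~Kulkarni, \emph{Sixteen points in $\PP^4$ and the inverse Galois problem for del Pezzo surfaces of degree one}, arXiv preprint (2021).

\bibitem[KV21]{KV21}
A.~Kulkarni and S.~Vemulapalli, \emph{On intersections of symmetric determinantal varieties and theta characteristics of canonical curves} (2021), arXiv:2109.08740.

\bibitem[SS91]{SS91}
P.~Salberger and A.~N.~Skorobogatov, \emph{Weak approximation for surfaces defined by two quadratic forms}, Duke Math. J. \textbf{63} (1991), 517--536.

\bibitem[SvL14]{SvL14}
C.~Salgado and R.~van Luijk, \emph{Density of rational points on del Pezzo surfaces of degree one}, Adv. Math. \textbf{261} (2014), 154--199.

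\bibitem[Ser08]{Ser08}
J.-P.~Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem[Shi90]{Shi90}
T.~Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli \textbf{39} (1990), 211--240.

\bibitem[SD01]{SD01}
P.~Swinnerton-Dyer, \emph{Weak approximation and $R$-equivalence on cubic surfaces}, Rational points on algebraic varieties, Progr. Math. \textbf{199}, Birkh\"auser, 2001, 357--404.

\bibitem[VA08]{VA08}
A.~V\'arilly-Alvarado, \emph{Weak approximation on del Pezzo surfaces of degree 1}, Adv. Math. \textbf{219} (2008), 2123--2145.

\bibitem[Ver76]{Ver76}
J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\end{thebibliography}

\end{document}
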